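# Hyperbolic knots and Dehn surgeries without generalized torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct hyperbolic knots in $S^3$ all of whose nontrivial Dehn surgeries are hyperbolic and have no generalized torsion in their fundamental groups. We also construct hyperbolic knots whose groups have no generalized torsion but are not bi-orderable. Thus the Motegi–Teragaito conjecture fails for closed hyperbolic 3-manifolds and for knot groups, and the Dehn surgery conjecture of Ito, Motegi and Teragaito can fail at every slope of a single knot. This answers a question of Cai and Clay.

## 1. Introduction

For an element $g$ of a group $G$, let $S_G(g)$ be the set of nonempty products of conjugates of $g$. An element $g\ne1$ is a *generalized torsion element* if $1\in S_G(g)$. A group without such elements is called *GTF*. Bi-orderable groups are GTF. Work on generalized torsion in 3-manifold groups has been organized around two conjectures.

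**Conjecture 1** (Motegi–Teragaito [MT]). A 3-manifold group is bi-orderable if and only if it is GTF.

**Conjecture 2** (Ito–Motegi–Teragaito [IMT2]). If $K\subset S^3$ is a nontrivial knot and $r\neq0,\infty$, then $\pi_1K(r)$ has generalized torsion.

Conjecture 1 holds for non-hyperbolic geometric manifolds [MT] and for once-punctured torus bundles [Se]. Generalized torsion has been found in many non-bi-orderable hyperbolic knot groups, beginning with [NR]. Conjecture 2 has been verified for many knots and ranges of slopes [IMT2, CLS], mostly by showing that the meridian becomes generalized torsion.

Cai and Clay [CC] disproved Conjecture 1 by gluing two figure-eight knot exteriors along their boundary tori. Integral surgeries on composite knots are also unions of two knot exteriors, so their method bears on toroidal cases of Conjecture 2 as well. They asked whether Conjecture 1 holds for groups that do not split as an amalgam over $\mathbb Z^2$. To my knowledge, both conjectures have remained open for hyperbolic manifolds, and Conjecture 1 has remained open for knot groups. We settle these cases.

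**Theorem A.** *There are infinitely many hyperbolic knots $K\subset S^3$ such that, for every $r\in\mathbb Q$, the manifold $K(r)$ is hyperbolic and $\pi_1K(r)$ has no generalized torsion.*

**Theorem B.** *There are infinitely many hyperbolic knots in $S^3$ whose groups have no generalized torsion and are not bi-orderable.*

A nontrivial finitely generated bi-orderable group surjects onto $\mathbb Z$. So the manifolds $K(r)$ with $r\ne0$ in Theorem A, which include integral homology spheres, answer the question of Cai and Clay negatively. Theorem A also answers negatively the question in [IMT2, §6] of whether the meridian must become generalized torsion for large $|r|$.

**Outline.** We build a tangle whose exterior is a book of $I$-bundles, and insert copies of it at the vertices of a complete graph in $S^3$. Arguments with trees show that a generalized torsion element of a surgery would have to live near one tangle, and be homologous there to a nonzero multiple of a meridian. A second tangle then supplies an action on $\mathbb R$ in which that element has no fixed point, a contradiction.

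Besides geometrization and standard 3-manifold topology, we use three results.

* **Constructible limit groups** [BF, §1]. Suppose $G$ is a finite bipartite graph of groups. The vertex groups of one type are groups of compact surfaces with $\chi\le-2$, with the boundary subgroups as edge groups. Those of the other type equal their incident edge groups and are maximal abelian in $G$. If some homomorphism to a free group is injective on the edge groups and has non-abelian image on each surface group, then $G$ is a limit group. Also, closed orientable surface groups and free products of limit groups are limit groups, and maximal abelian subgroups of limit groups are finitely generated and malnormal.
* **Jaikin-Zapirain** [J]. The $\mathbb Q$-completion of a limit group is residually torsion-free nilpotent. In particular it is bi-orderable.
* **Ito** [I]. If $\deg\Delta_J$ is twice the genus of a knot $J$ and $\Delta_J$ has no positive real root, then the group of $J$ is not bi-orderable.

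## 2. Groups acting on trees

Following Chen and Heuer [CH], a subgroup $H\le G$ is *relatively torsion-free* (RTF) if there is no relation
$$t h_1\,t h_2\cdots t h_n=1,\qquad n\ge1,\quad t\notin H,\quad h_i\in H. \tag{$*$}$$
Whether $t$ satisfies such a relation depends only on $HtH$. The RTF property is transitive. A splitting as a graph of groups is RTF if each edge group is RTF in its adjacent vertex groups. Given $(*)$, we write $g_j=th_1\cdots th_j$, so $g_0=g_n=1$.

**Lemma 2.1.** *In a GTF group, retracts and centralizers of elements are RTF.*

*Proof.* Such a subgroup $H$ is the fixed subgroup of an endomorphism $\alpha$. Put $u=\alpha(t)t^{-1}\ne1$. Applying $\alpha$ to $(*)$ gives $\prod_{j=0}^{n-1}g_jug_j^{-1}=1$, which is impossible. ∎

The next lemma is the planar case of the gap theorem of [CH]. Such gaps were applied to generalized torsion in [IMT1, CC]. We include a proof.

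**Lemma 2.2.** *If $g$ is hyperbolic in an RTF splitting of $G$, then $S_G(g)$ contains no elliptic element.*

*Proof.* In a graph of spaces, represent $g$ by a cyclically reduced loop, and index its crossings of edge spaces by $\mathbb Z/L$. Suppose a product of $n\geq 1$ conjugates of $g$ is elliptic. We obtain a map of a planar surface $S$, with $\chi(S)=1-n$, in which $n$ coherently oriented boundary components follow this loop and the last lies in a vertex space.

Make the map transverse to the edge spaces. Their preimage contains $a=nL/2$ arcs. Each arc joins two crossings of one edge space in opposite directions, so its endpoints have distinct indices.

Cut $S$ along these arcs. If an oriented arc in the boundary of a resulting piece runs from crossing $i$ to crossing $j$, give it the weight in $\{0,\dots,L-2\}$ congruent to $i-j-1$ modulo $L$. The two sides of an arc have total weight $L-2$. The weight is the drop in index between the segments of the loop before and after the arc. Hence the total weight of each piece is a multiple of $L$.

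In a disc piece of weight zero, all these segments are copies of one segment. Its boundary then gives a relation $(*)$ for an edge group in a vertex group, which is excluded. So every piece $R$ has weight at least $L\chi(R)$. Summing gives $L(\chi(S)+a)\le a(L-2)$, that is, $\chi(S)\le-n$. This is a contradiction. ∎

**Lemma 2.3.** *Let $T$ be the tree of an RTF splitting of $G$, and let $H\le G$ preserve a subtree $Y$. If $tY\cap Y=\emptyset$, then $t$ satisfies no relation $(*)$. In particular, vertex groups are RTF in $G$.*

*Proof.* Subdivide $T$. Let $w$ be the midpoint of the bridge from $Y$ to $tY$, and let $e^-,e^+$ be the edges of the bridge just before and after $w$. Given $(*)$, the vertices $g_jw$ and $g_{j+1}w$ are equidistant from $g_{j+1}Y$. If they differ, the geodesic between them therefore starts with $g_je^+$ and ends with $g_{j+1}e^-$.

If they coincide, then $th_{j+1}$ fixes $w$ and takes $e^-$ to $e^+$. All elements doing this lie in one coset $sG_{e^-}\subset G_w\setminus G_{e^-}$. By RTF, no nonempty product of elements of this coset fixes $e^-$. So the vertices $g_jw$ do not all coincide, and for a run $g_iw=\dots=g_jw$ we have $g_ie^-\ne g_je^+$.

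The geodesics between successive distinct vertices $g_jw$ thus form a closed path without backtracking, which is impossible. ∎

The following is a version of a result of [CC, §4].

**Lemma 2.4.** *Let $A$ be a vertex group of any splitting of $G$, and let $g\in A$. If $S_A(g)$ is disjoint from the incident edge groups, then $S_G(g)\cap A=S_A(g)$.*

*Proof.* Represent $y\in S_G(g)\cap A$ by a map of a disc with holes. Its outer boundary represents $y$ and its holes represent $g$, all in the vertex space of $A$. Make the map transverse to the edge spaces, with as few preimage circles as possible. An innermost circle enclosing no hole can be removed, since edge groups inject. An innermost circle enclosing holes exhibits an element of $S_A(g)$ in an edge group. So there are no circles. ∎

Now let $G$ be torsion-free, and let $\langle c_1\rangle,\dots,\langle c_m\rangle$ be a malnormal family of infinite cyclic subgroups. Fix $q\ge1$ and put
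$$G^*=\langle G,z_1,\dots,z_m\mid z_i^q=c_i\rangle .$$

**Lemma 2.5.**

1. *The centralizer of $z_i$ in $G^*$ is $\langle z_i\rangle$.*
2. *If $G$ is a limit group, then $G^*$ is GTF.*
3. *Let $H\le G$ be RTF and contain all $c_i$. Suppose $x\langle c_i\rangle x^{-1}\cap H=1$ for all $i$ and all $x\in G\setminus H$. Then $H^*=\langle H,z_1,\dots,z_m\rangle$ is RTF in $G^*$.*

*Proof.* For (2), the $\mathbb Q$-completion of $G$ is built by iterated extension of centralizers, and so contains $G^*$ [MR]. Apply Jaikin-Zapirain's theorem.

For the rest, assume $q\ge2$. Let $T$ be the Bass–Serre tree of $G^*$ and $o$ the vertex with stabilizer $G$. Call the vertices outside the orbit of $o$ *root vertices*. By malnormality, a nontrivial element fixing an edge fixes exactly the star of that edge's root vertex. This proves (1).

For (3), the normal form theorem shows that $H^*$ is obtained from $H$ by adjoining the same roots, and that $H^*\cap G=H$. Its Bass–Serre tree is a subtree $Y\ni o$, containing the whole star of each of its root vertices. Suppose $t\notin H^*$ satisfies $(*)$ with $h_i\in H^*$.

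*Step 1. After changing $t$ within $H^*tH^*$, either $t\in G\setminus H$, or $t$ is a positive power of $u=xz_i^{\pm1}x^{-1}$ with $x\in G\setminus H$.*

If $tY$ meets $Y$, they share a translate of $o$, which gives the first alternative. Otherwise let $e_\pm$ be the first edge of the bridge from $Y$ to $t^{\pm1}Y$. If $e_+\notin H^*e_-$, then the bridges between successive subtrees $g_jY$, joined inside these subtrees, form a closed path without backtracking. So we may assume that $e_+=e_-=e$ and that $e$ is incident to $o$.

The stabilizer of $e$ is $x\langle c_i\rangle x^{-1}$ with $x\in G\setminus H$, and it meets $H^*$ trivially. Let $D$ be the half-tree beyond $e$ and $D'\supset Y$ the other half-tree. Nontrivial elements of $H^*$ send $D$ into $D'$. Since $t^{\pm1}o\in D$, the axis or fixed set of $t$ lies in $D$. Hence $t^jD'\subset D$ unless $t^j$ fixes $e$.

If no positive power of $t$ fixes $e$, ping-pong gives $\langle H^*,t\rangle=H^**\langle t\rangle$, contrary to $(*)$. So $t$ commutes with a nontrivial element fixing $e$, and therefore fixes the root vertex of $e$. This is the second alternative.

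*Step 2.* Put $y=t$ in the first case and $y=u^q$ in the second. Then $y\in G\setminus H$. By RTF, the semigroup $\mathcal S$ generated by $HyH$ is disjoint from $H$.

A *$z$-letter* is a power $z_i^j$ with $q\nmid j$. In the second case, a *$u$-letter* is a power $u^j$ with $j>0$ and $q\nmid j$. From $(*)$ we obtain a cyclic relation
$$\rho_1a_1\cdots\rho_la_l=1,\qquad a_j\in H\cup\mathcal S,$$
in which the $\rho_j$ are letters, and either a $u$-letter occurs or some coefficient lies in $\mathcal S$. Choose such a relation with $l$ minimal. The case $l=0$ would mean $1\in\mathcal S$, so $l\ge1$.

Each letter moves $o$ and fixes a root vertex adjacent to $o$. The closed path defined by the relation must backtrack. So there is a subword $\rho a\rho'$ such that $\rho$ and $a\rho'a^{-1}$ fix the same root vertex.

If $\rho$ is a $z$-letter, then $\rho a\rho'=z_i^ja$ for some $j$. If in addition $\rho'$ is a $u$-letter, then $aya^{-1}\in H$, so $a\in\mathcal S$. The case where $\rho'$ is a $z$-letter is symmetric. If both are $u$-letters, then $a=y^j$, and $j\ge0$ because $1\notin\mathcal S$. Then $\rho a\rho'$ is a positive power of $u$. In each case we obtain a shorter relation of the required form, a contradiction. ∎

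## 3. The tangle

Write $S^3=E_T\cup\nu$, where $E_T$ is a trefoil exterior and $\nu$ is a solid torus. Then $\pi_1E_T$ is the braid group $B_3$. Its peripheral subgroup is $P=\langle\sigma,h\rangle$, where $\sigma=\sigma_1$ is a meridian and $h=(\sigma_1\sigma_2)^3$ is the Seifert fiber. Note that $h$ generates $\pi_1\nu$.

**Proposition 3.1.** *For infinitely many even $b\ge4$ there is a genus $b$ handlebody $U\subset S^3$, with exterior $N$, boundary $F$ and a complete meridian system $m_1,\dots,m_b$, having the following properties.*

* **(N1)** *$N$ is aspherical, and $\pi_1N$ is a limit group containing no $\mathbb Z^2$.*
* **(N2)** *$\pi_1F$ injects into $\pi_1N$ and is RTF there.*
* **(N3)** *$x\langle m_i\rangle x^{-1}\cap\pi_1F=1$ for all $i$ and all $x\in\pi_1N\setminus\pi_1F$.*
* **(N4)** *There is a map $(N,F)\to(E_T,\partial E_T)$ of nonzero degree whose induced homomorphism $\varphi$ satisfies $\varphi(m_1)=\dots=\varphi(m_b)=\sigma^k$ for some $k>0$.*

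### Construction

A *book* is a 2-complex in $S^3$ made of circles (*bindings*) and compact connected two-sided surfaces (*pages*). Each boundary circle of a page is attached homeomorphically to a binding, and each binding has a neighborhood in the book homeomorphic to $S^1\times(\text{tripod})$. Let $N$ be a regular neighborhood of the book and $U$ the closure of its complement. The *dual graph* has a vertex for each component of $U$ and an edge for each page.

The cover of $E_T$ corresponding to the pure braid group is $(\text{pair of pants})\times S^1$. Three seams cut the pants into two hexagons, and the deck group $S_3$ permutes the six oriented seams transitively. Arcs lying over oriented seams therefore project to a single homotopy class $\alpha$ of paths in $(E_T,\partial E_T)$, equal to its own reverse.

A *marking* of a book is a map $f:S^3\to S^3$ with $f(N)\subset E_T$ and $f(U)\subset\nu$ that sends the $I$-fibers of the thickened pages to paths in the class $\alpha$. We use two marked books.

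1. The cover above extends to a branched cover $S^3\to S^3$ of degree 6, whose domain is the universal cover of the double branched cover $L(3,1)$. This marks the book $(\text{theta graph})\times S^1$, where the theta graph is dual to the seams. It has two bindings and three annular pages.
2. Three discs with a common boundary form a book with a marking of degree 0. Map its binding neighborhood $S^1\times(\text{hexagon})$ to one of the hexagons above, its thickened pages to the seams, and its complementary balls to the other three sides. Then project to $E_T$.

Both dual graphs are triangles.

*Tubing preserves the existence of a marking of given degree.* Let $\beta$ be an arc in $U$ joining two page sides, and extend it by the $I$-fibers at its ends. Homotope $f$ through markings so that both fibers, oriented away from $\beta$, map to one representative of $\alpha$. Then $f|\beta$ is a loop in $\nu$. Dragging the image of one fiber once around the Seifert circle action changes this loop by a generator of $\pi_1\nu$. So we can make $f$ constant on $\beta$, and make it factor through $\alpha$ near the extended arc.

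Now add a tube along $\beta$. Map the $I$-fibers of the thickened tube to $\alpha$, and its outside and inside to the two endpoints of $\alpha$. We have changed $f$ only in a ball whose old and new images lie in $\alpha$, so the degree is unchanged.

Take one book of the first kind and three of the second. Form the connected sum of their ambient spheres, and of their markings, inside one complementary region of each. The marking has degree 6, and the dual graph is a wedge of four triangles. Label and co-orient the pages so that these triangles read
$$x_1x_2x_3,\qquad x_1x_2x_4,\qquad x_3^{-1}x_4x_1,\qquad x_3^{-1}x_4x_2 .$$
These words form a basis of the free group on $x_1,\dots,x_4$. Hence Stallings folds [St] turn the dual graph into a rose with four petals.

Each fold identifies two equally labelled pages that face a common region with the same co-orientation. It is realized by tubing the two pages together through that region. We obtain a connected marked book with four pages and connected complement, in which

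> each binding meets three distinct pages.

Since $N$ and $U$ are connected, so is $F=\partial N$.

Using a Heegaard splitting of $U$, choose disjoint arcs in $U$ whose exterior is a handlebody. Slide their ends onto one side of one page and tube along them. The new $U$ is that handlebody with 1-handles attached, so it is a handlebody. Further trivial tubes keep $U$ a handlebody, make every page have genus at least 7, and make the genus $b$ of $U$ arbitrarily large. There are five bindings, so the pages have 15 boundary circles in total. Thus $\chi(N)=1-b$ is odd, and $b$ is even.

### Proof of Proposition 3.1

Split $\pi_1N$ into page groups and binding groups, with Bass–Serre tree $T$. Each binding vertex has valence three, and its neighbors lie over three distinct pages. The splitting is RTF by Lemma 2.1.

**(N1).** The book is a graph of aspherical spaces with injective edge groups, so $N$ is aspherical. No nontrivial element fixes two edges at a page vertex. Hence the binding groups are maximal abelian. Moreover, any $\mathbb Z^2$ subgroup would have to fix a vertex, which is impossible.

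Map every binding to $[s,t]$ in the free group on $s,t$. A page has at most five boundary circles and genus at least 7. So the map extends over it with non-abelian image, by sending its handles to suitable pairs among $(s,t)$, $(t,s)$ and $(1,1)$. Thus $\pi_1N$ is a limit group.

**(N2).** The surface $F$ consists of two copies of each page, joined by three *corner annuli* at each binding. The tree of this decomposition of $F$ maps locally injectively, hence injectively, to $T$. So $\pi_1F$ injects, and each boundary plane $\Pi$ of $\widetilde N$ determines a subtree $T(\Pi)$.

Two distinct planes through one binding vertex occupy different corners there. They share one adjacent page, lying on opposite sides of it, and continue into the other two pages respectively.

Let $\Pi$ be the plane stabilized by $\pi_1F$, and suppose $(*)$ holds. By Lemma 2.3, $T(\Pi)$ meets $T(t\Pi)$. So $\Pi$ and $t\Pi$ lie on opposite sides of a lifted page $p_0$. Put $p_j=g_jp_0$, with indices modulo $n$. Co-orientations are preserved, so $p_j\ne p_{j+1}$.

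Choose $p_j$ farthest from $p_0$, and let $c$ be its neighbor towards $p_0$. The geodesics from $p_j$ to $p_{j-1}$ and $p_{j+1}$ both pass through $c$. They lie in $T(g_j\Pi)$ and $T(g_{j+1}\Pi)$ respectively, so they continue to different neighbors of $c$. One of these neighbors is as far from $p_0$ as $p_j$ is, so the corresponding geodesic ends there. Then two lifts of one page meet the binding $c$, a contradiction.

**(N4).** The marking restricts to a map $(N,F)\to(E_T,\partial E_T)$ of degree 6. It sends meridians of $U$ to powers of $\sigma$. The resulting homomorphism from $L=\ker(H_1F\to H_1U)$ to $\mathbb Z$ is nonzero, since otherwise $F\to\partial E_T$ would extend over $U$. Choose a basis of $L$ on which it has a constant value $k>0$. Disc slides realize this basis by a meridian system.

**(N3).** Choose two meridians that fill $F$. By Thurston's construction, some product of twists about them is pseudo-Anosov. It extends over $U$ and acts trivially on $L$. Applying a high power to the $m_i$ preserves (N4), and makes each $m_i$ cross a corner annulus essentially. Thus each $m_i$ is hyperbolic on $T$.

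By the description in (N2), the subtrees of distinct planes are disjoint or meet in the star of one page vertex. An element preserving two distinct planes is therefore elliptic. This proves (N3). ∎

Attaching 2-handles to $N$ along the $m_i$ gives a ball. Their cocores form a $b$-string tangle with exterior $N$. We orient the strings, both in this tangle and in its mirror image, so that the $m_i$ are positive meridians.

## 4. The knot and its decompositions

Take $2b+1$ points on a round sphere in $\mathbb R^3$, no four coplanar, labelled $0,\dots,2b$. Join them by straight segments to form a complete graph $\Gamma\subset S^3$. Let $X$ be its exterior. Its boundary consists of a $2b$-holed sphere $\Sigma_v$ for each vertex $v$, and an annulus with core $\mu_e$ for each edge $e$. We call the curves $\mu_e$ meridians. By Alexander duality, homomorphisms $\pi_1X\to\mathbb Q$ correspond to flows (rational 1-cycles) on $\Gamma$.

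**Lemma 4.1.**

1. *For each $v$, we have $\pi_1X=\pi_1\Sigma_v*\Phi_v$ with $\Phi_v$ free.*
2. *For $u\ne v$, there is a retraction $\pi_1X\to\pi_1\Sigma_v$ sending $\pi_1\Sigma_u$ into a peripheral cyclic subgroup, and each meridian to $1$ or to a conjugate of a boundary loop or its inverse.*

*Proof.* (1) Sweep downwards using a generic linear function with maximum at $v$. Just below $v$, the complement of $\Gamma$ in the upper half-space has group $\pi_1\Sigma_v$. Each later vertex except the last has $d\ge1$ descending edges. Passing it adds $d$ generators and one relation, which eliminates one of them. The relation at the last vertex is redundant.

(2) Choose $z\notin\{u,v\}$. Keep only the edge $vz$ and the paths $vwz$. These paths lie in distinct half-planes bounded by the line $vz$. So the exterior of this subgraph is $\Sigma_v\times I$, and inclusion induces the required retraction. ∎

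Orient $\Gamma$ along an Euler circuit. Insert our tangle at each even vertex and its mirror image at each odd vertex, joining the oriented strings as the circuit prescribes. This produces a knot $K$ with exterior
$$E(K)=X\cup N_0\cup\dots\cup N_{2b}.$$
Each $F_v=\partial N_v$ is the union of $\Sigma_v$ and $b$ annuli in $\partial E(K)$, which we call *tubes*.

### Actions on the line

Fix a vertex $w$. Define $\varphi_w:\pi_1E(K)\to B_3$ to be $\varphi$ on $N_w$, and $x\mapsto\sigma^{k\,\mathrm{lk}(x,K)}$ on the other side of $\Sigma_w$. These definitions agree on $\Sigma_w$ by (N4). The group of
$$E_w=X\cup F_w\cup\bigcup_{u\ne w}N_u\ \supset\ \partial E(K)$$
maps into $P$.

Let $l_1,\dots,l_b\subset F_w$ be disjoint curves dual to the $m_i$, running through the tubes in the direction of $K$. Let $d_w$ be the sum of the $h$-exponents of the $\varphi(l_i)$. The degree in (N4) is $\pm kd_w$, so $d_w\ne0$. Mirroring reverses the strings, so $d_w$ has opposite signs at even and odd vertices. The longitude $\lambda$ of $K$ runs once through each tube and is null-homologous. Hence
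$$\varphi_w(\mu)=\sigma^k,\qquad \varphi_w(\lambda)=(h\sigma^{-6})^{d_w}. \tag{4.1}$$

For each $\tau\in(0,1/6)$ there is an action $\rho_\tau:B_3\to\widetilde{PSL}_2\mathbb R\subset\mathrm{Homeo}_+(\mathbb R)$ with
$$\rho_\tau(\sigma)(s)=s+\tau,\qquad \rho_\tau(h)(s)=s+1. \tag{4.2}$$
Indeed, $B_3=\langle x,y\mid x^2=y^3\rangle$ with $h=x^2$ and $\sigma=y^{-1}x$. Send $x,y$ to lifted rotations with translation numbers $1/2,1/3$, about points of $\mathbb H^2$ at distance $\ell$, where $\sqrt3\cosh\ell=2\cos\pi\tau$. Then $\sigma$ maps to a lifted rotation with translation number $\tau$. Conjugating gives (4.2).

### Two settings

We treat two manifolds $M$ simultaneously.

**Setting A: $M=K(p/q)$, with $q\ge1$.** Let $W$ be the union of $X$ and the filling solid torus. Its boundary is $\bigsqcup F_v$.

For group-theoretic purposes we use another model of this solid torus. Let $C$ be the mapping cylinder of the $q$-fold cover from $\partial E(K)$ to a torus with basis $\gamma,\lambda'$, given by $\mu\mapsto\gamma^q$ and $\lambda\mapsto\lambda'$. Attach to the latter torus a solid torus $V_1$ killing $\gamma^p\lambda'$. Then $C\cup V_1$ is homotopy equivalent to the filling solid torus relative to $\partial E(K)$, and $\gamma$ generates $\pi_1V_1$.

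If $S\subset E(K)$ meets $\partial E(K)$ in meridional annuli or circles, let $S^*$ be its union with the part of $C$ over them. On fundamental groups this adjoins one $q$-th root for each annulus or circle.

**Setting B: $M=X\cup N_1\cup\dots\cup N_{2b}$.** This is the exterior of a tangle with $b$ strings. Attach a collar $V_j=\text{annulus}\times I$ to the boundary annulus around the $j$-th string; this does not change $M$. Put $W=X\cup V_1\cup\dots\cup V_b$.

In this setting we redefine $N_0=F_0=\partial M$. Again $\partial W=\bigsqcup F_v$, and each $F_v$ consists of $\Sigma_v$ and $b$ tubes on the tori $\partial V_j$. We put $q=1$ and $S^*=S$.

In both settings, define
$$G=\pi_1M,\qquad Y_v=\pi_1\big((X\cup N_v)^*\big),\qquad Z_v=\pi_1(W\cup N_v).$$
Subgroups such as $\pi_1F_u$ are defined up to conjugacy. This is harmless, since the sets $S(g)$ are conjugation invariant.

Let $\Gamma_v$ be obtained from $\Gamma$ by deleting the vertex $v$ and joining its edges in pairs, as the tubes of $F_v$ prescribe. It has no loops, and it contains the complete graph on its $2b$ vertices. Its edges correspond to the annuli along which $(X\cup N_v)^*$ meets the $V_j$. Write $\gamma_e$ for the cores of these annuli, so that $\gamma_e^q=\mu_e$.

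**Lemma 4.2.**

1. *$Y_v$ is GTF. The group $Z_v$ has an RTF splitting with vertex groups $Y_v$ and the $\pi_1V_j$, and edge groups $\langle\gamma_e\rangle$ indexed by the edges of $\Gamma_v$. Each edge group equals the adjacent $\pi_1V_j$.*
2. *$G$ has an RTF splitting with vertex groups $\pi_1W$ and the $\pi_1N_v^*$, and edge groups $\pi_1F_v^*$.*

*Proof.* (1) The group $\pi_1(X\cup N_v)=\pi_1N_v*\Phi_v$ is a limit group without $\mathbb Z^2$. Every integral flow on $\Gamma_v$ defines a homomorphism from it to $\mathbb Z$. The constant flow 1 shows that meridians are not proper powers. For distinct edges $e,e'$ there is a cycle through $e$ missing $e'$, so $\mu_e$ is not conjugate to $\mu_{e'}^{\pm1}$. Thus the meridians generate a malnormal family.

By Lemma 2.5, $Y_v$ is GTF and $\langle\gamma_e\rangle$ is a centralizer. It is RTF by Lemma 2.1. The splitting arises because $W\cup N_v$ deformation retracts to $(X\cup N_v)^*\cup\bigcup V_j$.

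(2) Apply the same argument with $F_v$ in place of $N_v$. It shows that $\pi_1((X\cup F_v)^*)$ is GTF and is a vertex group of an RTF splitting of $\pi_1W$. By Lemma 2.3 it is RTF in $\pi_1W$.

The retraction of Lemma 4.1(2) extends over the roots, and then to a retraction $\pi_1((X\cup F_v)^*)\to\pi_1F_v^*$. So $\pi_1F_v^*$ injects into $\pi_1W$, and is RTF there by Lemma 2.1 and transitivity.

It also injects into $\pi_1N_v^*$ as an RTF subgroup. This is trivial if $N_v=F_v$. Otherwise it follows from (N2), (N3) and Lemma 2.5(3). Here the $m_i$ generate a malnormal family by (N1), since they form a basis of $H_1N$. ∎

**Lemma 4.3.** *A nontrivial element of $\pi_1F_v$ that preserves a second boundary plane of $\widetilde W$ is conjugate in $\pi_1F_v$ to a power of a meridian. Moreover, $M$ is aspherical and $G$ contains no $\mathbb Z^2$.*

*Proof.* Here we use the actual manifold $W$. We first note:

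(†) If $\widetilde\Sigma\ne\widetilde\Sigma'$ are lifts to $\widetilde X$ of $\Sigma_v$ and $\Sigma_u$, then their common stabilizer lies in a peripheral cyclic subgroup of $\operatorname{Stab}\widetilde\Sigma$.

For $u=v$ this is malnormality of free factors. For $u\ne v$, apply the retraction of Lemma 4.1(2).

The space $\widetilde W$ is a tree of copies of $\widetilde X$ and lifted solid tori, glued along strips. As in (N2), each boundary plane determines a subtree, and meets each vertex space of that subtree in one lift of a holed sphere or tube.

Let $y\neq 1$ preserve distinct planes $\Pi,\Pi'$. If $y$ is hyperbolic, its axis lies in both subtrees. Then in some $\widetilde X$ two distinct lifted holed spheres border the same two strips, contrary to (†). So $y$ fixes a vertex of the subtree of $\Pi$.

If this is a solid torus vertex, $y$ preserves a lifted tube and we are done. Otherwise $y$ preserves $\widetilde\Sigma=\Pi\cap\widetilde X$. It also preserves either $\Pi'\cap\widetilde X$, if that is nonempty, or the strip leading towards $\Pi'$. In both cases it preserves a second lifted holed sphere in $\widetilde X$, and (†) proves the first assertion.

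The meridians generate a malnormal family in $\pi_1X$, by the flow argument above. So no nontrivial element fixes a line in this tree. A $\mathbb Z^2$ in $\pi_1W$ would therefore be elliptic, which is impossible.

Now split $M$ along the incompressible surfaces $F_v$ in its interior. By the first assertion and (N3), no nontrivial element fixes a path of three edges in the resulting tree. Its vertex groups contain no $\mathbb Z^2$, so neither does $G$. All pieces in both decompositions are aspherical and all edge groups inject, so $M$ is aspherical. ∎

## 5. Localizing products of conjugates

**Proposition 5.1.** *In either setting, let $1\ne g\in G$, and suppose $S_G(g)$ meets some $\pi_1F_u$. After conjugating $g$, there is a vertex $v$ with $g\in Y_v$ such that one of the following holds.*

* **(a)** *In $H_1(Y_v;\mathbb Q)$, the class of $g$ is a nonzero multiple of the class of a meridian.*
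* **(b)** *$S_G(g)\cap Y_v=S_{Y_v}(g)$, and $S_G(g)$ is disjoint from $\pi_1F_u$ for every $u\ne v$.*

*Proof.* **Step 1: choosing $v$.** By Lemmas 2.2 and 4.2(2), we may assume that $g$ lies in $\pi_1W$ or in some $\pi_1N_v^*$. In the first case $S_{\pi_1W}(g)$ meets some $\pi_1F_v^*$; otherwise Lemma 2.4 would contradict the hypothesis.

In both cases there is $v$ such that $g\in Z_v$ and $S_{Z_v}(g)$ meets $\pi_1N_v^*\le Y_v$. By Lemmas 2.2 and 4.2(1), we can conjugate $g$ into $Y_v$ within $Z_v$.

Assume that (a) fails. Every meridian is then nonzero in $H_1(Y_v;\mathbb Q)/\mathbb Q[g]$. So there is a homomorphism $\varepsilon:Y_v\to\mathbb Z$ that vanishes on $g$ and on no meridian. The set $S_{Y_v}(g)$ lies in $\ker\varepsilon\setminus\{1\}$, and hence misses every $\langle\gamma_e\rangle$. By Lemma 2.4,
$$S_{Z_v}(g)\cap Y_v=S_{Y_v}(g). \tag{5.1}$$
In particular, $1\notin S_{Z_v}(g)$, and $S_{Y_v}(g)$ contains an element $y\in\pi_1N_v^*$.

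**Step 2: a homomorphism killing $g$.** Let $\mathcal M$ be the group of formal power series with constant term 1, over $\mathbb Q$, in sufficiently many non-commuting variables. It is bi-orderable and has unique roots of all orders. By the Magnus embedding it contains the free group $\langle a\rangle*\Phi_v$.

Define $\psi$ on $\pi_1N_v*\Phi_v$ to be $x\mapsto a^{\varepsilon(x)}$ on the first factor and the identity on the second. Taking roots extends it to $\psi:Y_v\to\mathcal M$, and $\psi=a^{\varepsilon}$ on all of $\pi_1N_v^*$. Thus $\psi(y)=1$. Since $\mathcal M$ is GTF, it follows that
$$\psi(g)=1 .$$

We claim that $\psi$ is injective on $\pi_1\Sigma_u$ for $u\ne v$. The homomorphisms $\pi_1X\to\mathbb Q$ that factor through $\langle a\rangle*\Phi_v$ include $\varepsilon$ and all flows on $\Gamma-v$. Using triangles through $u$, the latter realize every class in $H^1(\Sigma_u;\mathbb Q)$ that vanishes on $\mu_{uv}$. Also $\varepsilon(\mu_{uv})\ne0$. So together they span $H^1(\Sigma_u;\mathbb Q)$.

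A free basis of $\pi_1\Sigma_u$ therefore maps to homologically independent elements of the free group $\langle a\rangle*\Phi_v$. Such elements generate freely, which proves the claim. In particular, every $\psi(\gamma_e)$ has infinite order.

**Step 3: the other closed surfaces survive.** In the graph of groups of Lemma 4.2(1), replace $Y_v$ by $\mathcal M$ using $\psi$. The edge groups still inject. Let $\Psi$ be the induced homomorphism from $Z_v$ to the new fundamental group. We claim that $\Psi$ is injective on $\pi_1F_u$ for $u\ne v$.

By Step 2 it suffices to consider a cyclically reduced loop in $F_u$ that crosses tubes. It alternates between tube crossings and essential arcs in $\Sigma_u$. A tube crossing enters and leaves a vertex $V_j$ by different edges of $\Gamma_v$. An arc joining different boundary circles of $\Sigma_u$ also enters and leaves by different edges.

An essential arc returning to the circle $\mu_e$ represents an element of $\pi_1\Sigma_u$ that does not commute with $\mu_e$. By Step 2, its image does not lie in $\langle\psi(\gamma_e)\rangle$. Thus the image loop is reduced, and the claim follows.

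Now $S_{Z_v}(g)\subset\ker\Psi\setminus\{1\}$, so $S_{Z_v}(g)$ misses $\pi_1F_u$ for all $u\ne v$. Apply Lemma 2.4 to the splitting of $G$ along these surfaces. It gives $S_G(g)\cap Z_v=S_{Z_v}(g)$. Together with (5.1), this is (b). ∎

## 6. Proof of Theorem A

Work in Setting A, and suppose $g\in\pi_1K(p/q)$ is a generalized torsion element. Then $1\in S_G(g)$, so Proposition 5.1 applies. Alternative (b) is impossible because $Y_v$ is GTF. So (a) holds for some $v$.

If $p=0$, then $g$ has infinite order in $H_1(K(0))$, a contradiction.

If $p\ne0$, choose $w\ne v$ with $pd_w<0$. The function $(1-6\tau)/\tau$ takes every positive value on $(0,1/6)$, so we can choose $\tau$ with
$$pk\tau+qd_w(1-6\tau)=0 .$$
By (4.1) and (4.2), $\rho_\tau\varphi_w$ descends to an action of $\pi_1K(p/q)$ on $\mathbb R$. The subgroup $Y_v$ lies in the image of $\pi_1E_w$, so it acts by translations, and meridians translate by $k\tau\neq 0$.

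By (a), $g$ acts as a nontrivial translation. All conjugates of $g$ then move every point in the same direction, so no nonempty product of them is trivial. Hence $\pi_1K(p/q)$ is GTF.

By Lemma 4.3 and geometrization, every $K(p/q)$ is hyperbolic. The unknot and torus knots have no hyperbolic surgeries, and every satellite knot has toroidal surgeries ([CGLS, Theorem 2.0.1] and [Go]). So $K$ is hyperbolic.

Finally, $K(1)$ contains the $2b+1$ disjoint incompressible surfaces $F_v$, which are pairwise non-parallel by Lemma 4.3. Since $b$ is unbounded, Kneser–Haken finiteness shows that we obtain infinitely many knots. ∎

## 7. Proof of Theorem B

Work in Setting B. The closure $H$ of $S^3\setminus M$ is a handlebody of genus $b$, made of a ball at the vertex 0 and a handle along each string. The oriented cores of the handles give a basis of $H_1(H)=\mathbb Z^b$, and their meridians give the dual basis of $H_1(M)$. Put $\mathbf 1=(1,\dots,1)^T$.

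For $w\ne0$, the restriction of $\varphi_w$ to $G$ sends $\pi_1F_0$ into $P$. Its $h$-exponent vanishes on meridians, and so defines a linear form $\delta_w$ on $H_1(H)$. The strings together run once through each tube of $F_w$. Hence $\delta_w(\mathbf 1)=d_w$.

### The knot

Since $b$ is even, we can identify $H$ with $R\times[-1,1]$, where $R$ is an orientable surface of genus $b/2$ with one boundary component. Let $J=\partial R\times\{0\}$. It divides $F_0$ into surfaces $R_+$ and $R_-$, and each map $\pi_1R_\pm\to\pi_1H$ is an isomorphism. Let $\Lambda$ be the Seifert matrix of $R\times\{0\}$ in our basis.

Changing the identification by a twist along a disc of $H$, dual to $\xi\in H^1(H)$, changes $\Lambda$ by $\pm\xi\otimes\xi$. There are discs dual to the coordinate forms and to their differences. So we can arrange
$$\Lambda=\Lambda_0+n\sum_{i<j}(e_i-e_j)(e_i-e_j)^T,$$
where $\Lambda_0+\Lambda_0^T$ is positive definite and $n$ is as large as we like.

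If $\Lambda x=e_j$, then $x^T\Lambda x=x_j$ and $\mathbf 1^T\Lambda_0x=1$. As $n\to\infty$, the first equation shows that $x$ stays bounded and approaches $\mathbb R\mathbf 1$. The second then gives $x\to\mathbf 1/(\mathbf 1^T\Lambda_0\mathbf 1)$. The same holds for $\Lambda^T$. Fix $n$ so large that
$$\delta_w(\Lambda^{-1}e_j)\ \text{ and }\ \delta_w\big((\Lambda^{T})^{-1}e_j\big)\ \text{ have the sign of }d_w,\quad\text{for all }j\text{ and all }w\ne0. \tag{7.1}$$

Let $G_J$ be the group of $J$. It is an HNN extension of $G$ with associated subgroups $\pi_1R_\pm$.

### The group is not bi-orderable

Since $\det\Lambda\ne0$, the polynomial $\Delta_J(s)=\det(\Lambda-s\Lambda^T)$ has degree $b$ and nonzero constant term. So $J$ has genus $b/2$. For real $s\ne1$ and real $x\ne0$,
$$x^T(\Lambda-s\Lambda^T)x=(1-s)\,x^T\Lambda x\ne0 .$$
Also $\Delta_J(1)=\pm1$. Thus $\Delta_J$ has no real root, and $G_J$ is not bi-orderable by Ito's theorem.

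### The group is GTF

Each $\pi_1R_\pm$ is a retract of $\pi_1F_0$. By Lemmas 2.1, 2.3 and 4.2(2), every inclusion in
$$\pi_1R_\pm\le\pi_1F_0\le\pi_1W\le G$$
is RTF. So the HNN splitting is RTF.

Suppose $g$ is a generalized torsion element of $G_J$. By Lemma 2.2 we may assume $g\in G$. By Lemma 2.4, $S_G(g)$ contains an element $y$ of $\pi_1R_+$ or $\pi_1R_-$, possibly trivial. Apply Proposition 5.1.

*Case (a).* After inverting $g$ and $y$ if necessary, the class of $g$ is a positive multiple of a positive meridian. So the class of $y$ in $H_1(M)$ is a positive multiple of some $e_j$. If $x$ is the class of $y$ in $H_1(H)$, its class in $H_1(M)$ is $\Lambda x$ or $\Lambda^Tx$.

Choose $w\notin\{0,v\}$ with $d_w<0$. By (7.1), $\delta_w(x)<0$. Under $\rho_\tau\varphi_w$, the element $g$ acts as a positive translation. Hence $y$ moves every point to the right, for every $\tau\in(0,1/6)$. But $\varphi_w(y)$ is conjugate to $\sigma^ih^{\delta_w(x)}$ for some fixed $i$. This translates by $i\tau+\delta_w(x)$, which is negative for small $\tau$, a contradiction.

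*Case (b).* Since $y\in\pi_1F_0$, we have $v=0$ and $y\in S_{Y_0}(g)$. In particular $y\ne1$, so $y$ is nontrivial in $\pi_1H$.

Push $J$ into the interior of $H$, and let $\Omega$ be its exterior in $W\cup H$. The surfaces $F_u$ with $u\ne0$ split $G_J$, and $\pi_1\Omega$ is a vertex group containing $Y_0$.

Fix $u\ne0$. Since $\Gamma$ is a simple graph, each string passes through at least two distinct nonzero vertices. So each $\partial V_j$ contains a tube belonging to neither $F_0$ nor $F_u$. Extend a meridian disc of the $j$-th handle of $H$ across $V_j$ to the core of that tube. This gives $b$ disjoint properly embedded discs in $W\cup H$, all missing $F_u$.

The map to a rose dual to these discs induces a homomorphism
$$\kappa_u:\pi_1\Omega\to\pi_1H$$
that kills $\pi_1F_u$ and agrees with inclusion on $\pi_1F_0$. Then $\kappa_u(y)\ne1$, so $\kappa_u(g)\ne1$. Free groups are GTF, so $S_{\pi_1\Omega}(g)$ misses $\ker\kappa_u\supset\pi_1F_u$.

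This holds for every $u\ne0$. Lemma 2.4 now gives $1\notin S_{G_J}(g)$, a contradiction. Hence $G_J$ is GTF.

### The knot is hyperbolic

In the tree of the HNN splitting, the edges at a vertex correspond to the lifts of $R_\pm$ to $\widetilde M$. A nontrivial element of $\pi_1R_\pm$ survives in $\pi_1H$, so it is not conjugate in $\pi_1F_0$ to a power of a meridian of $H$. By Lemma 4.3 it preserves only one boundary plane of the adjacent copy of $\widetilde W$, and hence only one boundary plane of $\widetilde M$.

If such an element preserves two lifts of $R_\pm$, they must therefore be adjacent along a lift of $\partial R$ in that plane. Their common stabilizer is conjugate to $\langle\lambda_J\rangle$. It follows that every line in the tree with nontrivial pointwise stabilizer is a translate of the axis of $\mu_J$. The stabilizer of this axis is $\langle\mu_J,\lambda_J\rangle$, since $\mu_J$ translates it by one edge and the action preserves edge orientations.

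By Lemma 4.3, a subgroup $\mathbb Z^2\le G_J$ fixes no vertex. So it preserves a line, and some nontrivial element of it fixes that line pointwise. Thus every $\mathbb Z^2$ subgroup is peripheral. The knot $J$ is nontrivial, and it is not a torus knot because torus knot groups have generalized torsion [NR]. By Thurston's theorem, $J$ is hyperbolic.

The genus $b/2$ is unbounded, so we obtain infinitely many such knots. ∎
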